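\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rmq}{Remark}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\tO}{\tilde O}
\numberwithin{equation}{section}

\begin{document}
\title{Local Gibbs behavior to second order for Kawasaki dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Kawasaki dynamics for $N$ continuous spins on a ring, with a perturbed quadratic potential that need not be convex. Fathi showed that the time-integrated relative entropy with respect to a local Gibbs state is $o(N)$. We add an explicit quadratic correction to this state, and prove that the \emph{total} relative entropy is then $O((\log N)^p/N)$. This holds from every initial configuration of energy $O(N)$, uniformly over times bounded away from zero, and the power of $N$ is optimal. As a consequence, we find the limit of the unnormalized relative entropy with respect to the usual local Gibbs state.
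\end{abstract}

\tableofcontents

\section*{Introduction}

The theory of hydrodynamic limits for the Ginzburg--Landau model ([GPV], [Y]) compares the law $\rho_t$ of $N$ spins with a local Gibbs state $\nu_t\propto e^{\lambda(t)\cdot x}\mu$, where $\mu$ is the equilibrium measure. Yau showed that the bound $\Ent(\rho_t|\nu_t)=o(N)$ propagates in time. Kosygina [K] showed that, for convex potentials, the dynamics creates it. Fathi [F] treated nonconvex potentials with the two-scale method of [GOVW]. For initial entropy $O(N)$, his main theorem bounds the time integral of $N^{-1}\Ent(\rho_t|\nu_t)$ by the square root of $\Theta+M/N+1/M$, up to a constant. Here $M$ is the number of blocks on which $\lambda$ is constant, and $\Theta$ is the initial mean square error in $H^{-1}$. At best, this gives $N^{3/4}$ for the total entropy.

Later work extended the quantitative hydrodynamic limit to superquadratic potentials [FM], and reached the rate $N^{-2/3}$ for the mean square error in $H^{-1}$ [DMOW]. The latter paper raises the question of rates for the entropy. For zero-range processes with well-prepared data, [MMM] bounds the relative entropy per site by $N^{-1/6+o(1)}$. Jara and Menezes [JM] propagate a bound of order one on the total entropy for the one-dimensional weakly asymmetric exclusion process. One cannot expect a smaller order, because $\nu_t$ misses the long-range correlations of the fluctuation field, whose limit for the Ginzburg--Landau model was found by Chang and Yau [CY]. For exclusion processes, Bodineau and Dagallier ([BD], [D]) put these correlations into the reference measure through a quadratic term, and obtained entropy bounds $o(1)$. We borrow this idea from them.

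We show that the nonconvex Ginzburg--Landau dynamics \emph{creates} such a corrected state $\hat\nu_t$. From any configuration with $\sum x_i^2=O(N)$, although the initial entropy is infinite,
$$\Ent(\rho_t|\hat\nu_t)\le C(\log N)^p/N\qquad\text{for all }t\ge\epsilon .$$
This determines the joint law of all the spins up to $N^{-1/2+o(1)}$ in total variation, and the value of $\Ent(\rho_t|\nu_t)$ to the same precision. The power of $N$ in the entropy bound is optimal. We do not know whether the logarithm can be removed.

As in [F], the proof combines a logarithmic Sobolev inequality inside blocks with the HWI inequality for the block averages. Both are now applied to $\hat\nu_t$, so the Wasserstein distance that we need is the error in the central limit theorem, rather than in the law of large numbers. The main difficulty is the initial layer, where the profile is rough and unbounded. We handle it with an entropy estimate localized at the diffusive scale.

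Section 1 contains the setting and the results. Section 2 proves the central limit estimate, Section 3 the main theorem, and Section 4 the remaining statements.

\section*{Notation}
\begin{itemize}
\item[-] $\Ent(\rho|\nu)=\E_\rho\log(d\rho/d\nu)$, and $W_2$ is the Euclidean Wasserstein distance.
\item[-] Sites belong to $\mathbb Z/N\mathbb Z$. Vectors are multiplied coordinatewise and identified with diagonal matrices. $|v|$ is the Euclidean norm, $\|v\|_2=|v|/\sqrt N$, and $\|v\|_\infty=\max|v_i|$. For matrices, $\|\cdot\|$ and $\|\cdot\|_{HS}$ are the operator and Hilbert--Schmidt norms.
\item[-] $\nabla$ is the gradient in the spin variables, $(\partial v)_i=N(v_{i+1}-v_i)$, $A=\partial^t\partial$, and $\Gamma=(1+A)^{1/2}$.
\item[-] $\Pi$ is the orthogonal projection on $X_N=\{\sum x_i=0\}$. For $v\in X_N$ we set $|v|_{-1}^2=v\cdot A^{-1}v=\min\{|\eta|^2:\partial^t\eta=v\}$.
\item[-] $e_0,\dots,e_{N-1}$ is the real orthonormal Fourier basis, with $e_0$ constant, $Ae_k=\alpha_ke_k$, $ck^2\le\alpha_k\le Ck^2$ and $\|e_k\|_\infty\le\sqrt{2/N}$.
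\item[-] $c,C>0$ depend only on $\psi$, $R$ and $\epsilon$ below, and $N\ge C$ throughout. We write $a\lesssim b$ if $a\le C(\log N)^pb$ for an absolute constant $p$, and $a=\tO(b)$ if $|a|\lesssim b$. A quantity is $O(N^{-\infty})$ if it is $O(N^{-m})$ for every $m$.
\end{itemize}

\section{Background and Main Results}

As in [F], the single-site potential is
$$\psi(x)=\tfrac12x^2+\delta\psi(x),\qquad\|\delta\psi\|_{C^2}<\infty,$$
and $\varphi(m)=\sup_\sigma\big(\sigma m-\log\int e^{\sigma x-\psi(x)}dx\big)$. The probability density proportional to $e^{\sigma x-\psi(x)}$ is within constant factors of the $\mathcal N(\sigma,1)$ density. Hence $|\varphi'(m)-m|\le C$, $c\le\varphi''\le C$, and each higher derivative of $\varphi$ is bounded.

\subsection{Logarithmic Sobolev inequalities}

A probability measure $\pi$ satisfies LSI($c$) if $\Ent(\rho|\pi)\le\frac1{2c}\E_\rho|\nabla\log g|^2$ for all $\rho=g\pi$. This property tensorizes, and it holds if $\pi=e^{-U}$ with $\Hess U\ge c$. It implies the Poincar\'e inequality, Gaussian concentration of Lipschitz functions, Talagrand's inequality $W_2^2(\rho,\pi)\le C\Ent(\rho|\pi)$ [OV], and the moment bound [AS]
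\begin{equation}\label{AS}
\|F-\E_\pi F\|_{L^q(\pi)}\le C\sqrt q\,\|\nabla F\|_{L^q(\pi)},\qquad q\ge2 .
\end{equation}
We also use the following three results.

\begin{thm}\label{known}
(i) {\rm[M]} For all $n$, $m\in\R$ and $s\in\R^n$, the probability measure proportional to $\exp(s\cdot x-\sum\psi(x_i))$ on $\{x\in\R^n:\sum x_i=m\}$ satisfies LSI($c$), where $c$ depends only on a bound on $\|\delta\psi\|_{C^2}$.

(ii) {\rm[GOVW]} If the $s$-marginal of $e^{-U(x,s)}$ and its conditional measures given $s$ satisfy LSI($c$), and $\|\nabla_x\nabla_sU\|\le C$, then $e^{-U}$ satisfies LSI($c'$) with $c'=c'(c,C)$.

(iii) {\rm(HWI, [OV])} If $\pi=e^{-U}$ and $\rho=g\pi$ have finite second moments, $U\in C^2$ and $\Hess U\ge-C$, then
$\Ent(\rho|\pi)\le W_2(\rho,\pi)(\E_\rho|\nabla\log g|^2)^{1/2}+\frac C2W_2^2(\rho,\pi)$.
\end{thm}

\subsection{Kawasaki dynamics}

Let $\mu\propto\exp(-\sum\psi(x_i))$ be the canonical ensemble on $X_N$, and $B$ a Brownian motion in $\R^N$. We consider Kawasaki dynamics, the discrete hydrodynamic equation, and its linearization with the same noise, all in $X_N$:
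\begin{align}
dx&=-A\psi'(x)\,dt+\sqrt2\,\partial^tdB,\notag\\
\dot u&=-A\varphi'(u),\label{hydro}\\
dy&=-ADy\,dt+\sqrt2\,\partial^tdB,\qquad y(0)=0,\quad D=\varphi''(u).\notag
\end{align}
We fix $R>0$ and $\epsilon\in(0,1]$, and assume that $u(0)$ is deterministic with $\|u(0)\|_2\le R$. We write $\rho_t$ for the law of $x(t)$ and $\mathsf L$ for the generator. The vector $y(t)$ is a centered Gaussian, whose covariance solves
\begin{equation}\label{cov}
\dot\Sigma=-AD\Sigma-\Sigma DA+2A,\qquad\Sigma(0)=0 .
\end{equation}

\begin{defn}
Let $\lambda=\varphi'(u(t))$ and $z=x-u(t)$, and let $K=\Sigma(t)^{-1}-\Pi D(t)$, a symmetric operator on $X_N$. The local Gibbs state and the corrected local Gibbs state are the probability measures
$$\nu_t\propto e^{\lambda\cdot x}\mu,\qquad\hat\nu_t\propto\exp\big(\min\{-\tfrac12z\cdot Kz,\ \log^2N\}\big)\,\nu_t .$$
\end{defn}

The truncation is there because $K$ need not be positive. Our main result is the following.

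\begin{thm}\label{main}
Assume $x(0)=u(0)$. Then, for all $t\ge\epsilon$:

(a) The law of the whole system is close to the corrected state:
$$\Ent(\rho_t|\hat\nu_t)\lesssim1/N .$$

(b) With trace and determinant taken on $X_N$,
$$\Ent(\rho_t|\nu_t)=\tfrac12\tr(\Pi D\Sigma-1)-\tfrac12\log\det(\Pi D\Sigma)+\tO(N^{-1/2}).$$

(c) The microscopic entropy satisfies
$$\frac1N\Ent(\rho_t|\mu)=\frac1N\sum_i\varphi(u_i(t))-\varphi(0)+\tO(1/N).$$
\end{thm}

\begin{thm}[Optimality of the exponent]\label{sharp}
If $\varphi'''(0)\ne0$ and $x(0)=u(0)=0$, then for all $0<t_1<t_2$,
$$\liminf_{N\to\infty}\ N\sup_{t_1\le t\le t_2}\Ent(\rho_t|\hat\nu_t)>0 .$$
\end{thm}

To pass to the limit in (b), let $\zeta$ solve $\partial_t\zeta=\partial_\theta^2\varphi'(\zeta)$ on $\mathbb T=\R/\mathbb Z$, with initial datum $\zeta_0\in L^2$. Define a symmetric operator $\Sigma_\infty(t)$ on the mean-zero functions of $L^2(\mathbb T)$ by
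$$\langle v,\Sigma_\infty(t)v\rangle=2\int_0^t\|\partial_\theta J(s)\|_{L^2}^2ds,\qquad\partial_sJ+\varphi''(\zeta)\partial_\theta^2J=0,\quad J(t)=v .$$

\begin{cor}\label{limit}
Assume that the step functions associated with $x(0)=u(0)$ converge to $\zeta_0$ in $H^{-1}(\mathbb T)$. For $t>0$, the operator $\mathcal Q=\Pi\varphi''(\zeta(t))\Sigma_\infty(t)-1$ on mean-zero functions is trace class, and
$$\Ent(\rho_t|\nu_t)\longrightarrow\tfrac12\tr\mathcal Q-\tfrac12\log\det(1+\mathcal Q).$$
\end{cor}

For $\zeta_0=0$, the limit is $-\sum_{k\ge1}\big(q^{k^2}+\log(1-q^{k^2})\big)>0$, where $q=e^{-8\pi^2\varphi''(0)t}$.

\begin{rmq}[Random initial data]
One can apply Theorem \ref{main} conditionally on $x(0)$. If $\|x(0)\|_2\le R$ almost surely, convexity gives (a) for the corresponding mixture of corrected states. The entropy assumption of [F] implies that $\E\|x(0)\|_2^2$ is bounded. Under this weaker condition, Markov's and Pinsker's inequalities show that the total variation distance from $\rho_t$ to the mixture tends to zero.
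\end{rmq}

The first half of the proof is the next statement.

\begin{thm}\label{first}
Let $t\ge\epsilon$.

(a) For any initial law, $\Ent(\rho_t|\nu_t)\le C(1+\E|x(0)-u(0)|_{-1}^2)$.

(b) If $x(0)=u(0)$, then $\int(d\rho_t/d\nu_t)^{1+c}d\nu_t\le C$ and $\E|x(t)-u(t)-y(t)|_{-1}^2\lesssim1/N$.
\end{thm}

In the normalization of [F], part (a) bounds the entropy per site by $C(\Theta+1/N)$ at each time, with no assumption on the initial entropy. Since $\epsilon$ is arbitrary, we shall use statements proved for $t\ge\epsilon$ also for $t\ge\epsilon/2$.

\subsection{Regularity of the hydrodynamic equation}

The following deterministic estimates are proved in Section 4.

\begin{prop}\label{lin}
Let $\dot J=-D(t)AJ$, where $D(t)$ is any continuous diagonal matrix with $c\le D\le C$.

(i) $\|\partial J(t)\|_2\le e^{-ct}\|\partial J(0)\|_2$ and $\|\partial J(t)\|_\infty\le Ce^{-ct}\min\{\|\partial J(0)\|_\infty,t^{-1/4}\|\partial J(0)\|_2\}$.

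(ii) If $\|\partial D\|_\infty\le M$ and $\mathsf b(t)=\|Ae^{-ctA}J(0)\|_\infty$, then
$$\|AJ(t)\|_\infty\le\mathsf b(t)+CMe^{CM^2t}\int_0^t(t-s)^{-1/2}\mathsf b(s)\,ds .$$
In particular, $\|AJ(t)\|_\infty\le Ct^{-1/2}\|\partial J(0)\|_\infty$ for $t\le M^{-2}$.
\end{prop}

\begin{prop}\label{reg}
(i) Every solution of (\ref{hydro}) in $\R^N$ satisfies, with $C$ depending only on $\psi$,
$$\|\partial D(t)\|_\infty+\|\dot u(t)\|_\infty^{1/2}\le C\big(\|u(0)\|_2\,t^{-3/4}+t^{-1/2}\big).$$
Moreover, in our setting and for $t\ge\epsilon$:

(ii) $\|\partial^mu(t)\|_\infty\le C_m$ for every $m$.

(iii) $c\le\Sigma\le C$ on $X_N$, and $\|\Gamma^2(\Sigma-D^{-1})\|+\|AK\|\le C$. For $z\in X_N$,
$$AKz=-\tfrac12D^{-1}\dot Dz+Ez,\qquad\text{with }\|\Gamma E\|\lesssim1 .$$
\end{prop}

The symmetric operator $A^{1/2}KA^{1/2}$ is similar to $AK$, so (iii) gives
\begin{equation}\label{Kbound}
|\partial Kz|\le C|z|_{-1},\qquad|z\cdot Kz|\le C|z|_{-1}^2 .
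\end{equation}

\section{Proof of Theorem \ref{first}}

\subsection{Study of the local Gibbs state}

We fix a time; the constants of this subsection do not depend on $u$. Let $p_i\propto e^{\lambda_ix_i-\psi(x_i)}$, a probability density with mean $u_i$ and variance $1/D_i$. Set
$$\xi=\psi'(x)-\lambda,\qquad w=\xi-Dz,\qquad\nabla_i^*=\xi_i-\nabla_i,\qquad\nabla^*F=\sum_i\nabla_i^*F_i .$$
We treat two cases together. On the \emph{ring}, $\nu=\nu_t$. On an \emph{arc}, that is, an interval $\Lambda$ of at most $N/2$ sites, $\nu=\bigotimes_{i\in\Lambda}p_i$. For $\rho=g\nu$ we write
$$H=\Ent(\rho|\nu),\qquad I=\E_\rho|\partial\nabla\log g|^2 .$$
On an arc, $I$ only involves the bonds $(i,i+1)$ inside $\Lambda$. If $F$ is \emph{tangent}, meaning that $\sum F_i=0$, integration by parts gives
\begin{equation}\label{ibp}
\E_\rho\nabla^*F=\E_\rho[F\cdot\nabla\log g].
\end{equation}
We call $h=(h_i(x_i))_i$ \emph{admissible} if $h_i\in C^1$, $\int h_ip_i=0$ and $|h_i'|\le C$. The first lemma solves Stein's equation.

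\begin{lem}\label{stein}
If $h$ is admissible, then $h_i=\nabla_i^*(\mathcal Th)_i$ for functions $(\mathcal Th)_i(x_i)$ bounded in $C^2$, with $\int(\mathcal Th)_ip_i=\int z_ih_ip_i$. Moreover $\tau:=\mathcal Tz\ge c$, and $W:=\mathcal Tw=1-D\tau$ is admissible.
\end{lem}

\begin{proof}
Drop the index, and let $f=\mathcal Th=p^{-1}\int_x^\infty hp=-p^{-1}\int_{-\infty}^xhp$. Then $\xi f-f'=h$. By symmetry we may assume $z\ge0$. For $s\ge0$, the ratio $q_s=p(x+s)/p(x)$ lies between $ce^{-zs-s^2}$ and $Ce^{-zs-s^2/4}$, and $|h(x+s)|\le C(1+z+s)$. The formulas
$$f=\int_0^\infty h(x+s)q_s\,ds,\qquad f'=\int_0^\infty\big[h'(x+s)-h(x+s)(\psi'(x+s)-\psi'(x))\big]q_s\,ds$$
give $|f|\le C$, $|f'|\le C/(1+z)$ and $\tau\ge c$. Hence $f''=\psi''f+\xi f'-h'$ is bounded. The mean of $f$ is found by integration by parts. Finally, $\mathcal T\xi=1$ and $\int\tau p=1/D$.
\end{proof}

\begin{lem}\label{mom}
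Let $h$ be admissible and $E$ a matrix.

(i) $|\E_\nu h|\le CN^{-1/2}$ and $\E_\rho|Eh|^2\le C(\|E\|_{HS}^2+\|E\|^2H)$.

(ii) Suppose also that $|h_i''|\le C$, that $E$ is symmetric with $\|E\|\le2$, and that the constant vector is an eigenvector of $E$. Then $\Phi=\nabla^*(Eh)$ satisfies $|\E_\nu\Phi|\le C$ and
$$|\Phi(x)-\Phi(x')|\le C|x-x'|\big(|Eh(x)|+|E\xi(x')|+\|E\|_{HS}\big).$$
\end{lem}

\begin{proof}
On an arc, $\E_\nu h=0$. On the ring, let $f=\mathcal Th$ and $b\in\R^N$. Then
\begin{equation}\label{split}
b\cdot h=\nabla^*\Pi(bf)+(e_0\cdot\xi)(e_0\cdot bf)-\frac1N\sum_ib_if_i' .
\end{equation}
By (\ref{ibp}) and the Poincar\'e inequality,
$$\E_\nu[b\cdot h]=\E_\nu[e_0\cdot\xi]\,\E_\nu[e_0\cdot bf]+O(|b|N^{-1/2}).$$
For $b=e_0$ and $h=z$ the left side vanishes, and $\tau\ge c$, so $\E_\nu[e_0\cdot\xi]=O(N^{-1/2})$. The bound on $\E_\nu h$ follows. The Poincar\'e inequality then gives $\E_\nu|Eh|^2\le C\|E\|_{HS}^2$, and Talagrand's inequality completes (i).

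In (ii), only the projection of $Eh$ on constants contributes to the mean, which is therefore bounded by (i). The last bound follows from $\Phi=\xi\cdot Eh-\sum E_{ii}h_i'$.
\end{proof}

\paragraph{Blocks at scale $M$.} Let $M\ge1$, and for an arc assume $|\Lambda|\ge N/M$. We cut the sites into intervals with lengths in $[L_M,2L_M)$, where $L_M=\max(1,\lfloor N/M\rfloor)$. Their number $n$ is at most $2M$ on the ring, and at most $2M|\Lambda|/N$ on an arc. Let $P$ be the orthogonal projection on vectors that are constant on blocks, and $P^\perp=1-P$.

Summation inside each block gives $P^\perp=\partial^tT$, where $Tv$ is supported on the bonds inside blocks. The Neumann eigenvalues of an interval show that the $k$-th singular value of $T$ on each block is at most $C/(Mk)$. Thus
\begin{equation}\label{T}
\|T\|\le C/M,\qquad\|T\|_{HS}^2\le Cn/M^2,\qquad\tr(T^tT)^{1/2}\le Cn(\log N)/M .
\end{equation}
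In particular $|P^\perp v|\le CM^{-1}|\partial v|$, and by (\ref{ibp}),
\begin{equation}\label{high}
|\E_\rho\nabla^*(P^\perp F)|\le(I\,\E_\rho|TF|^2)^{1/2}.
\end{equation}
On $Y=PX_N$ we have $|v|\le CM|v|_{-1}$, because a primitive of $v\in Y$ is affine on each block. Bars will denote marginals of $Px$. The next lemma is a version of the two-scale decomposition of [GOVW].

\begin{lem}\label{two}
Let $\pi\propto e^{-U(x)-\Psi(Px)}$ with $\|\Hess U\|\le C$, and assume that its conditional measures given $Px$ satisfy LSI($c$). Let $\rho=g\pi$, $\bar\rho=\bar g\bar\pi$ and $I=\E_\rho|\partial\nabla\log g|^2$. Then $\bar\pi=e^{-\bar U-\Psi}$ with $\|\Hess\bar U\|\le C$, and
$$\Ent(\rho|\pi)\le\Ent(\bar\rho|\bar\pi)+CM^{-2}I .$$
On the ring, also $\E_\rho\sup\{(v\cdot\nabla\log\bar g)^2:v\in Y,\ |v|_{-1}\le1\}\le CI$.
\end{lem}

\begin{proof}
We have $\Hess\bar U=\E_\pi[P(\Hess U)P\,|Px]-\mathrm{Cov}_\pi(P\nabla U|Px)$, which is bounded by the conditional Poincar\'e inequality. Let $I(Px)=\E_\rho[|\partial\nabla\log g|^2\,|Px]$. The conditional relative entropy is at most $CM^{-2}I(Px)$, and the chain rule gives the entropy bound. Finally,
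$$\nabla\log\bar g=\E_\rho[P\nabla\log g\,|Px]-\big(\E_\rho[P\nabla U|Px]-\E_\pi[P\nabla U|Px]\big).$$
By the conditional Talagrand inequality, $|v\cdot\nabla\log\bar g|\le(|v|_{-1}+CM^{-1}|v|)\,I(Px)^{1/2}$.
\end{proof}

\begin{prop}\label{static}
Let $\mathsf s=M$ on the ring, and $\mathsf s=n+(\int\bar\rho\log\bar\rho)_+$ on an arc, where $\bar\rho$ is viewed as a Lebesgue density. Then, for every vector $b$,
\begin{align}
|\E_\rho[b\cdot w]|&\le C\|b\|_\infty\Big(1+\sqrt{(n+H)(H+M^{-2}I)}\Big),\label{BG}\\
\E_\rho\sum_i(z_i\xi_i-1)&\ge cH-C(\mathsf s+M^{-2}I).\label{coer}
\end{align}
\end{prop}

\begin{proof}
Let $\|b\|_\infty=1$, and write $b\cdot w=\nabla^*P(bW)+\nabla^*P^\perp(bW)$. Apply Lemma \ref{mom} to an optimal coupling of $\rho$ and $\nu$. With Talagrand's inequality, it bounds the expectation of the first term by $C(1+\sqrt{H(n+H)})$. By (\ref{T}) and (\ref{high}), that of the second is at most $CM^{-1}\sqrt{I(n+H)}$. This proves (\ref{BG}).

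For (\ref{coer}), let $z_{\mathcal B}$ and $\tau_{\mathcal B}$ be the sums of $z$ and $\tau$ over a block $\mathcal B$, and put $F_i=\tau_iz_{\mathcal B}/\tau_{\mathcal B}$ for $i\in\mathcal B$. Then $P(z-F)=0$, $|F|\le C|Pz|$, and
$$\nabla^*F=\sum_{\mathcal B}\Big(\frac{z_{\mathcal B}^2}{\tau_{\mathcal B}}-1+\frac{z_{\mathcal B}}{\tau_{\mathcal B}^2}\sum_{i\in\mathcal B}\tau_i\tau_i'\Big)\ge c|Pz|^2-Cn .$$
Since $\sum(z_i\xi_i-1)=\nabla^*F+\nabla^*(z-F)$, inequality (\ref{high}) gives
$$\E_\rho\sum(z_i\xi_i-1)\ge c\,\E_\rho|Pz|^2-Cn-CM^{-1}\sqrt{I(n+H)} .$$
It is now enough to prove
\begin{equation}\label{nash}
H\le C(\mathsf s+\E_\rho|Pz|^2+M^{-2}I).
\end{equation}
By Theorem \ref{known}(i), Lemma \ref{two} applies to $\nu$. Under $\bar\nu=e^{-\bar U}$ we have $\E\nabla\bar U=0$ and $\E|Pz|^2\le Cn$. Also $\E\bar U\le Cn$, since Gaussians maximize differential entropy at given variance. As $\Hess\bar U$ is bounded, it follows that $|\nabla\bar U|^2$ and $\bar U$ are at most $C(n+|Pz|^2)$ everywhere. Hence
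$$H\le\int\bar\rho\log\bar\rho+C(n+\E_\rho|Pz|^2+M^{-2}I),$$
which settles the case of an arc.

On the ring, consider $G=M^2PA^{-1}P\ge c$ on $Y$. By the min-max principle, $\det G\le\prod_{1\le k<n}CM^2/k^2\le e^{CM}$. The Gaussian LSI, written for Lebesgue densities in the metric $G$, implies
$$\int\bar\rho\log\bar\rho\le\tfrac12\E_\rho|G^{-1/2}(\nabla\log\bar g-\nabla\bar U)|^2+\tfrac12\log\det G .$$
The last part of Lemma \ref{two} gives $\E_\rho|G^{-1/2}\nabla\log\bar g|^2\le CM^{-2}I$, and (\ref{nash}) follows.
\end{proof}

\subsection{The global estimate}

To obtain tail bounds, we work under a conditioned law $Q=\mathbb P(\cdot|\mathcal E)$. Here $\mathcal E$ is any event of probability $e^{-\hh}>0$ that depends on a bounded time interval. By Girsanov's theorem (see [Fo]), there is a $Q$-Brownian motion $B^Q$ such that
$$\sqrt2\,dB=\vv\,dt+\sqrt2\,dB^Q,\qquad\VV(t):=\E_Q|\vv(t)|^2,\qquad\int\VV\,dt\le4\hh .$$
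In the rest of this section, $H$ and $I$ refer to the law of $x(t)$ under $Q$.

We use the classical entropy formula for It\^o processes ([Fo]; for the chain rule see [AGS, Chapter 10]). Let a process have square integrable initial value, drift $b\in L^2(dt\otimes Q)$, and constant nondegenerate covariance $2A'dt$. Then its densities $r_t$ have locally integrable Fisher information on $t>0$, and $\int r_t\log r_t$ is locally absolutely continuous there, with derivative $\E_Q[\nabla\log r\cdot(b-A'\nabla\log r)]$. Combined with It\^o's formula, this gives, for our reference densities $e^{-U_t}$,
\begin{equation}\label{chain}
\frac d{dt}\Ent(r_t|e^{-U_t})=\E_Q\big[\ell\cdot(b-A'\nabla\log r)+\dot U\big],\qquad\ell=\nabla\log r+\nabla U .
\end{equation}

We also need a crude bound. Condition on the past at time $t-\sigma$, compare with the driftless process by Girsanov's theorem, and use convexity of the entropy. Since $A\ge c$ on $X_N$ and on vectors supported in an arc, we get, for $0<\sigma\le t\le1$,
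\begin{equation}\label{crude}
\int\bar\rho\log\bar\rho\le Cn\log(2/\sigma)+\frac14\int_{t-\sigma}^t\E_Q|\vv-\partial\psi'(x)|^2ds .
\end{equation}
Taking blocks of one site shows that, for fixed $N$, $H(t)=O(\log(1/t))$ as $t\to0$, on the ring and on arcs.

Put $a=A\lambda=-\dot u$ and $M_0(t)=C_0\min(t,1)^{-3/4}$. By Proposition \ref{reg}(i), we can choose $C_0\ge1$ so that $\|\partial D\|_\infty\le M_0$ and $\|a\|_\infty\le M_0^2$. From now on, $\Theta=\frac12\E_Q|z|_{-1}^2$.

\begin{prop}\label{global}
On the ring, for all $t>0$,
$$\Theta(t)+M_0(t)^{-2}H(t)+\int_t^{t+1}(H+M_0^{-2}I)\,ds\le C(1+\Theta(0)+\hh).$$
\end{prop}

\begin{proof}
We have $dz=-A\xi\,dt+\sqrt2\,\partial^tdB$, $\dot\lambda=-Da$ and $\E_Q[a\cdot\ell]=\E_Q[a\cdot\xi]$. It\^o's formula and (\ref{chain}) give
\begin{align*}
\dot\Theta&\le-\E_Q\sum(z_i\xi_i-1)+\sqrt{2\Theta\VV},\\
\dot H&\le-\tfrac12I+\tfrac12\VV-\E_Q[a\cdot w]-Da\cdot\E_\nu z\ \le\ -\tfrac14I+\tfrac12\VV+CM_0^2(M_0+H).
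\end{align*}
The last step uses Lemma \ref{mom}(i), and (\ref{BG}) at scale $M_0$. Let $\mathcal L=\Theta+\delta M_0^{-2}H$, and apply (\ref{coer}) at scale $mM_0$. Since $(M_0^{-2})'\le2$,
$$\dot{\mathcal L}\le-(c-C\delta)H-(\delta/4-Cm^{-2})M_0^{-2}I+CmM_0+M_0^{-2}\VV+\sqrt{2\Theta\VV}.$$
Choose $\delta$ small, and then $m$ large. As $\sum_{k\ge1}1/\alpha_k\le C$, Lemma \ref{mom} gives $\Theta\le\mathcal L\le C(1+H)$. Therefore
$$\dot{\mathcal L}\le-c(\mathcal L+H+M_0^{-2}I)+C(M_0+\VV).$$
Since $\mathcal L(0+)=\Theta(0)$ and $M_0$ is integrable at zero, the result follows.
\end{proof}

\subsection{The initial layer}

From now on $x(0)=u(0)$. For small times, $M_0$ reflects the worst point of the profile. The next estimate only depends on the energy nearby. Its proof uses local entropies, in the spirit of Fritz [Fr].

\begin{prop}\label{local}
Let $N^{-2}\le s\le(\log N)^{-5}$. Let $\Lambda^0\subset\Lambda^*$ be arcs centered at the same site, with radii $N\sqrt s$ and $N\sqrt s\log^2N$, and set
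$$\kappa^2=1+\frac1{N\sqrt s}\sum_{i\in\Lambda^*}u_i(0)^2 .$$
(i) If $\dot J=DAJ$ and $\|\partial J\|_\infty\le1$ on $[0,3s]$, then $|AJ|\le C\kappa s^{-1/2}$ on $[s,2s]\times\Lambda^0$.

(ii) If the deterministic vectors $b(r)$ are supported in $\Lambda^0$ and $\|b(r)\|_\infty\le1$, then
$$\int_s^{2s}|\E_Q[b\cdot w]|\,dr\lesssim s\kappa(1+\hh).$$
\end{prop}

\begin{proof}
Take the center to be $0$. For $r\le3s$, let $M(r)=C_1\kappa s^{1/4}r^{-3/4}$ with $C_1$ large, so that $M\ge s^{-1/2}$ and $(M^{-2})'\le2$. Let $\Lambda^{**}$ be the centered arc with half the radius of $\Lambda^*$.

\medskip\noindent\textbf{Step 1: localizing the equation.}
The weight $\omega_i=\sum_{k\in\mathbb Z}\exp(-|i+kN|/(N\sqrt s))$ satisfies $-A\omega\le C\omega/s$. So if $\dot v=-A(\mathsf dv)+f$ with $\mathsf d$ diagonal and $0\le\mathsf d\le C$, then
\begin{equation}\label{kato}
\frac d{dr}\sum\omega_i|v_i|\le\frac Cs\sum\omega_i|v_i|+\sum\omega_i|f_i| .
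\end{equation}
Let $\tilde u$ solve (\ref{hydro}) with initial datum $u(0)1_{\Lambda^*}$, so that $\|\tilde u(0)\|_2\le\kappa s^{1/4}$. By (\ref{kato}), $\sum\omega_i|u_i-\tilde u_i|\le N^Ce^{-\log^2N}$ up to time $3s$. Hence $u-\tilde u=O(N^{-\infty})$ on $\Lambda^{**}$ and its two neighboring sites. Proposition \ref{reg}(i) for $\tilde u$ then gives $|a_i|\le M^2$ on $\Lambda^{**}$, and $\|\partial\tilde D\|_\infty\le M$ for $\tilde D=\varphi''(\tilde u)$.

For $r\in[s,2s]$, let $\tilde J$ solve the backward equation with coefficient $\tilde D$, and agree with $J$ at time $r+M(s)^{-2}$. Proposition \ref{lin}(ii) gives $\|A\tilde J(r)\|_\infty\le CM(s)$. Apply (\ref{kato}) in reversed time to $v=AJ-A\tilde J$, with $f=-A((D-\tilde D)A\tilde J)$. It gives $v(r)=O(N^{-\infty})$ on $\Lambda^0$, which proves (i).

\medskip\noindent\textbf{Step 2: balance on an arc.}
Write $z=\partial^t\eta$, where $d\eta=-\partial\xi\,dr+\sqrt2\,dB$ and $\eta(0)=0$. For $\Lambda=[-l,l]\subset\Lambda^{**}$ with $l\ge N\sqrt s$, let $H_l$ and $I_l$ refer to the law of $x_\Lambda$, and set
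$$\Theta_l=\tfrac12\E_Q\sum_{i\in\Lambda}\eta_i^2,\qquad\mathcal D_l=H_l+M^{-2}I_l .$$
It\^o's formula and summation by parts give
$$\dot\Theta_l\le-\E_Q\sum_{i\in\Lambda}(z_i\xi_i-1)+\sqrt{2\Theta_l\VV}+\mathcal R_l,\qquad\mathcal R_l=N\E_Q[\eta_{-l-1}\xi_{-l}-\eta_l\xi_{l+1}].$$
Apply (\ref{chain}) to $x_\Lambda$, and extend $\ell$ by zero outside $\Lambda$. Let $\tilde\ell_i=\ell_i$ in $\Lambda$, and $\tilde\ell_i=\E_Q[\xi_i|x_\Lambda]$ outside. We obtain
$$\dot H_l=-\E_Q[\partial\ell\cdot(\partial\tilde\ell-\vv)]-\E_Q\sum_{i\in\Lambda}a_iw_i\le-\tfrac12I_l+\tfrac12\VV-\E_Q\sum_{i\in\Lambda}a_iw_i+\mathcal S_l,$$
where the two boundary bonds contribute
$$\mathcal S_l=N\E_Q\big[|\tilde\ell_{l+1}|\,|(\partial\tilde\ell-\vv)_l|+|\tilde\ell_{-l-1}|\,|(\partial\tilde\ell-\vv)_{-l-1}|\big].$$

We combine the two inequalities as in Proposition \ref{global}, using (\ref{BG}) at scale $M$ and (\ref{coer}) at scale $mM$. The number of blocks is at most $Cn_*$, where $n_*(r)=M(r)\sqrt s\log^2N$. Proposition \ref{global} gives $\E_Q|x|^2\le CN^2(1+\hh)$. So (\ref{crude}) with $\sigma=rN^{-4}$ bounds $\mathsf s$ by $C(n_*\log(N/r)+\hh)$, and
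\begin{equation}\label{bal}
\frac d{dr}(\Theta_l+\delta M^{-2}H_l)\le-c\mathcal D_l+C\Big(n_*\log\frac Nr+\hh+s\VV\Big)+\sqrt{2\Theta_l\VV}+\mathcal R_l+M^{-2}\mathcal S_l .
\end{equation}

\medskip\noindent\textbf{Step 3: averaging the boundary terms.}
Let $L=\lceil R_0N\sqrt s\rceil$, where $R_0$ is a large constant. We average over $jL\le l<(j+1)L$, for $j\ge1$, and mark with a prime the quantities with index $(j+1)L$.

On the bonds of a larger arc, $\partial\tilde\ell$ is the conditional expectation given $x_\Lambda$ of the vector $\partial\ell$ of that arc. On bonds inside $\Lambda$, the same is true with the ring in place of the larger arc. So $I_l$ increases with $l$, as do $H_l$ and $\Theta_l$, and $I_l\le I$. For the same reason, the sum over $l$ of $\E_Q(\partial\tilde\ell)^2$ on the boundary bonds is at most $I'$. The chain rule for entropy and Talagrand's inequality for $p_i$ give $\E_Q\tilde\ell_{\pm(l+1)}^2\le C(H_{l+1}-H_l)$. By Cauchy--Schwarz,
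$$\frac1L\sum_lM^{-2}\mathcal S_l\le\frac{CN}{LM^2}\sqrt{H'(I'+\VV)}\le\frac C{R_0}(\mathcal D'+s\VV).$$

The sum of the $\mathcal R_l$ consists of two terms $\pm N\E_Q[\tilde\eta\cdot\xi]$, where $\tilde\eta_i=\eta_{i-1}$ and each scalar product runs over an arc of length $L$. Since $\partial\tilde\eta=-z$, we have $\tilde\eta\cdot\xi=\tilde\eta\cdot P\xi-z\cdot T\xi$ on such an arc. Factor $T=T_1^tT_2$, where the singular values of $T_1$ and $T_2$ are the square roots of those of $T$. Lemma \ref{mom}(i) and (\ref{T}) give
$$\Big|\frac1L\sum_l\mathcal R_l\Big|\le\frac{CN}L\Big(\sqrt{\Theta'(n_*+H')}+\frac{n_*\log N+H'}M\Big)\le\frac C{R_0}\Big(\frac{\Theta'}s+H'+n_*\log N\Big).$$

\medskip\noindent\textbf{Step 4: iteration.}
Let $\mathcal A_j=\sup_{r\le2s}\Theta_{jL}+\int_0^{2s}\mathcal D_{jL}\,dr$ and
$$\mathcal K=s\hh+\int_0^{2s}n_*\log(N/r)\,dr\lesssim s\kappa(1+\hh).$$
Integrating the average of (\ref{bal}) from time zero, and taking $R_0$ large, we get
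$$\mathcal A_j\le C\mathcal K+C\sqrt{\mathcal K\mathcal A_{j+1}}+CR_0^{-1}\mathcal A_{j+1}\le C'\mathcal K+\tfrac12\mathcal A_{j+1}.$$
This holds for $1\le j\le c\log^2N$, as the arcs then stay inside $\Lambda^{**}$. We also have $\mathcal A_j\le N^C(1+\hh)$. Indeed, (\ref{crude}) bounds $H_l$, while Proposition \ref{global} bounds the other terms because $I_l\le I$, $M^{-2}\le CNM_0^{-2}$ and $|\eta|^2=|z|_{-1}^2+2(e_0\cdot B)^2$. Iterating gives $\mathcal A_1\le C\mathcal K$. Inequality (\ref{BG}) on $[-L,L]$ now proves (ii).
\end{proof}

\subsection{End of the proof}

Part (a) is Proposition \ref{global} with $\hh=0$. For (b), take first $\mathcal E=\{x(t)\in S\}$. Then
$$\log(1/\nu_t(S))\le H(t)\le C\big(1+\log(1/\rho_t(S))\big),$$
so $\rho_t(S)\le e\,\nu_t(S)^{1/C}$. For $S=\{d\rho_t/d\nu_t>r\}$ this gives $\rho_t(S)\le er^{-1/C}$, which proves the $L^{1+c}$ bound.

Now fix $k\ge1$, and solve $\dot J=DAJ$ backward from $J(t)=\sqrt Ne_k$. Since $\frac d{dr}(z-y)=-AD(z-y)-Aw$, we have
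$$\sqrt N\,e_k\cdot(z(t)-y(t))=-\int_0^tAJ\cdot w\,dr .$$
We split this integral into four ranges.

\emph{Range $[t-\epsilon/2,t]$.} Proposition \ref{lin}(ii), with $\mathsf b(\sigma)\le Ck^2e^{-ck^2\sigma}$, gives $\int\|AJ\|_\infty\le C$ and $\int\|AJ\|_\infty^2\le Ck^2$. Both $\sup H$ and $\int I$ are at most $C(1+\hh)$ here. So (\ref{BG}) at scale $k$ gives
$$\int|\E_Q[AJ\cdot w]|\,dr\le C\sqrt k(1+\hh).$$
Moreover, $\|\partial J\|_\infty\le\|AJ\|_\infty\le C$ at some time in $[t-\epsilon/4,t]$. Proposition \ref{lin}(i) then gives $\|\partial J(r)\|_\infty\le Ce^{-c(t-r)}$ for all $r\le t-\epsilon/4$.

\emph{Range $[(\log N)^{-5},t-\epsilon/2]$.} Here $M_0\lesssim1$, so $\|AJ(r)\|_\infty\lesssim e^{-c(t-r)}$ by Proposition \ref{lin}(ii). By (\ref{BG}) and Proposition \ref{global}, the contribution is $\tO(1+\hh)$.

\emph{Range $[N^{-2},(\log N)^{-5}]$.} For each of the $O(\log N)$ dyadic intervals $[s,2s]$, cover the ring with $O(s^{-1/2})$ evenly spaced arcs $\Lambda^0$. Each site belongs to $O(\log^2N)$ of the arcs $\Lambda^*$, so $\sum\sqrt s\,\kappa^2\lesssim1+R^2$. By Proposition \ref{local}, each arc contributes $\tO(\sqrt s\,\kappa^2(1+\hh))$. The total is again $\tO(1+\hh)$.

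Thus $\Xi=\int_{N^{-2}}^tAJ\cdot w\,dr$ satisfies $|\E[\Xi|\mathcal E]|\le\Upsilon(1+\log(1/\mathbb P(\mathcal E)))$ for every $\mathcal E$, with $\Upsilon\lesssim\sqrt k$. Taking $\mathcal E=\{\pm\Xi>r\}$ gives $\mathbb P(\pm\Xi>r)\le e^{1-r/\Upsilon}$. Hence $\E\,\Xi^2\lesssim k$.

\emph{Range $[0,N^{-2}]$.} Here $\|AJ\|_\infty\le CN$. Since $|\xi_i|+|w_i|\le C(1+|z_i|)$, we have $\frac d{dr}\E|z|^2\le CN^2(\E|z|^2+N)$, and so $\E|w|^2\le CN$. This part of the integral is therefore bounded in $L^2(\mathbb P)$.

Altogether, $\E|z(t)-y(t)|_{-1}^2\lesssim N^{-1}\sum_{k\ge1}k/\alpha_k\lesssim1/N$.\qed

\section{Proof of Theorem \ref{main}}

Here $\nu=\nu_t$, $\rho=\rho_t$ and $t\ge\epsilon/2$. We use blocks on the ring at scale $M=(\log N)^{3/2}$.

\subsection{Study of the corrected state}

Write $F\prec\varepsilon$ if $\|F\|_{L^q(\nu)}\le C(q\log N)^p\varepsilon$ for all $q\ge2$, with $p$ absolute. This relation is compatible with products. By (\ref{AS}) and Lemma \ref{mom}, $|Eh|\prec\|E\|_{HS}$ for admissible $h$. In particular, $|Pz|$, $|z|_{-1}$ and $|\partial Kz|$ are $\prec1$. We call a function \emph{$\varepsilon$-small} if it equals $\nabla^*F+\Phi$ on $X_N$, with $F$ tangent, $|F|_{-1}\prec\varepsilon$ and $\Phi\prec\varepsilon$.

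\begin{lem}\label{small}
(i) $b\cdot w=\nabla^*F_b+\Phi_b$, where $F_b=\Pi(bW)$, $\Phi_b\prec\|b\|_\infty$, and $v\cdot F_b\prec|v|\,\|b\|_\infty$ for every $v$.

(ii) If $\|\Gamma E\|\lesssim1$ or $E=P$, then $w\cdot Ez$ is $N^{-1/2}$-small, and its field also satisfies $|PF|\prec N^{-1/2}$.

(iii) The function $\sum_ib_i\big(w_i-\frac{\varphi'''(u_i)}{2D_i}(z_i\xi_i-1)\big)$ is $\|b\|_\infty N^{-1/2}$-small.
\end{lem}

\begin{proof}
Part (i) follows from (\ref{split}). In (ii), we can write $w\cdot Ez=\sum_j(b_j\cdot w)(v_j\cdot z)$ with $\sum\|b_j\|_\infty|v_j|\lesssim N^{-1/2}$. In the first case, take $b_j=e_j$ and $v_j=E^te_j$, so that $|v_j|\lesssim1/(1+j)$. In the second, take the normalized indicators of blocks. Now use (i) and the identity $(\nabla^*F_b)(v\cdot z)=\nabla^*((v\cdot z)F_b)+v\cdot F_b$. The resulting field satisfies $v\cdot F\prec N^{-1/2}|v|$ for every $v$, which bounds both $|F|_{-1}$ and $|PF|$.

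For (iii), let $\|b\|_\infty=1$ and $h=b\,(W-\frac{\varphi'''(u)}{2D}z)$. We have $\int z_i\tau_ip_i=\frac12\int z_i^3p_i=-\varphi'''(u_i)/(2D_i^3)$, so $\int z_ih_ip_i=0$. Therefore $V=\mathcal Th$ is admissible, and our function is $\sum_i\nabla_i^*\nabla_i^*V_i$. Expand it in the commuting operators $\mathsf d_k=e_k\cdot\xi-e_k\cdot\nabla$, placing the larger index on the left:
$$\sum_{k,l}\mathsf d_k\mathsf d_l(e_ke_l\cdot V)=\mathsf d_0^2\langle V\rangle+\sum_{k\ge1}\mathsf d_kF_k,\qquad F_k=\nabla^*\big(E_k(e_kV)\big).$$
Here $\langle\cdot\rangle$ is the average over sites, and $E_k=\sum_{l\le k}(2-\delta_{kl})e_l\otimes e_l$. Lemma \ref{mom}(ii), applied to $\sqrt Ne_kV$, and (\ref{AS}) give $F_k\prec\sqrt{k/N}$. So $F=\sum_{k\ge1}F_ke_k$ satisfies $|F|_{-1}^2=\sum F_k^2/\alpha_k\prec1/N$. Finally,
$$\mathsf d_0^2\langle V\rangle=\big((e_0\cdot\xi)^2-\langle\psi''\rangle\big)\langle V\rangle-2N^{-1/2}(e_0\cdot\xi)\langle V'\rangle+N^{-1}\langle V''\rangle\prec N^{-1/2}.\qedhere$$
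\end{proof}

It is convenient to replace the truncation in $\hat\nu_t$ by a convex penalty on block averages. Set
$$\Psi=(|Pz|-M)_+^3,\qquad\pi_\theta=Z_\theta^{-1}e^{-\frac\theta2z\cdot Kz-\Psi}\nu,\qquad\pi=\pi_1,$$
and let $\mathcal O=\{|Pz|>M\}\cup\{|z\cdot Kz|>\log^2N\}$.

\begin{prop}\label{corr}
(i) If $F\prec\varepsilon$, then $\|F\|_{L^2(\rho)}+\|F\|_{L^2(\pi)}\lesssim\varepsilon$. Moreover $\rho(\mathcal O)$, $\pi(\mathcal O)$ and $\Ent(\rho|\pi)-\Ent(\rho|\hat\nu_t)$ are $O(N^{-\infty})$, and $\Ent(\rho|\pi)\lesssim1$.

(ii) Up to $\tO(N^{-1/2})$, we have $\E_\pi[z\cdot Kz]=\tr(\Sigma K)$ and $\log Z_1=\frac12\log\det(\Pi D\Sigma)$.

(iii) The $W_2$ distance between the law of $Pz$ under $\pi$ and that of $Py(t)$ is $\tO(N^{-1/2})$.

(iv) The conditional measures of $\pi$ given $Px$ satisfy LSI($c$).
\end{prop}

\begin{proof}
By Proposition \ref{reg}(iii), there is a constant $\delta>0$ such that $\Pi D+\theta K\ge c$ on $X_N$ for $0\le\theta\le1+\delta$. For these $\theta$, write $\E_\theta=\E_{\pi_\theta}$. For tangent $F$, (\ref{ibp}) becomes
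\begin{equation}\label{ibp2}
\E_\theta\nabla^*F=-\E_\theta[F\cdot(\theta Kz+\nabla\Psi)].
\end{equation}

(i) Jensen's inequality gives $Z_\theta\ge c$. By (\ref{Kbound}), $|z\cdot Kz|\le C|Pz|^2+C|Tz|^2$. We have $C|Pz|^2-\Psi\le C'M^2$, and $\E_\nu e^{C|Tz|^2}\le2$ for large $N$, by (\ref{T}) and Gaussian concentration. Hence $\|d\pi_\theta/d\nu\|_{L^2(\nu)}\le e^{CM^2}$ and $\Ent(\pi_\theta|\nu)\le CM^2$. For $q=M^2$, interpolation bounds the $L^{q/(q-1)}$ norm of this density by $C$. By H\"older's inequality, $F\prec\varepsilon$ implies $\|F\|_{L^2(\pi_\theta)}\lesssim\varepsilon$. For $\rho$, use Theorem \ref{first}(b) instead.

Next, take $F=Pz$ in (\ref{ibp2}). We have $Pz\cdot\nabla\Psi\ge0$, and $\E_\theta[w\cdot Pz]=\tO(N^{-1/2})$ by Lemma \ref{small}(ii) and (\ref{ibp2}). Thus $\E_\theta[Pz\cdot(D+\theta K)z]\le CM$. The matrix $P(D+\theta K)P^\perp$ has rank at most $n$ and norm at most $C/M$. Lemma \ref{mom}(i) therefore gives $\E_\theta|P(D+\theta K)P^\perp z|^2+\E_\theta|Tz|^2\le C$, and so $\E_\theta|Pz|^2\le CM$. It follows that $|\frac d{d\theta}\log Z_\theta|\le CM$ and $Z_\theta\le e^{CM}$.

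For $\theta\le1$, this bounds the $L^{1+\delta}(\nu)$ norm of $d\pi_\theta/d\nu$ by $e^{CM}$. Gaussian concentration gives $\nu(|Pz|>M)\le e^{-cM^2}$ and $\nu(\mathcal O)\le e^{-c\log^2N}$. Since $M\ll\log^2N$, both $\pi_\theta(\mathcal O)$ and $\rho(\mathcal O)$ are $O(N^{-\infty})$.

The unnormalized densities of $\hat\nu_t$ and $\pi$ agree outside $\mathcal O$, and their logarithms are $\prec1$. The integral of the former over $\mathcal O$ is at most $e^{\log^2N-cM^2}+Z_1\pi(\mathcal O)=O(N^{-\infty})$. So the two entropies differ by $O(N^{-\infty})$. The last claim follows from
\begin{equation}\label{compare}
\Ent(\rho|\pi)=\Ent(\rho|\nu)+\E_\rho[\tfrac12z\cdot Kz+\Psi]+\log Z_1 .
\end{equation}
From now on, for $\theta\le1$, all terms containing $\Psi$ or its derivatives contribute $O(N^{-\infty})$.

(ii) Let $E=(\Pi D+\theta K)^{-1}K$. It is bounded and $\partial DE=\partial K(1-\theta E)$, so $\|\Gamma E\|\le C$. Taking $F=Ez$ in (\ref{ibp2}) and using Lemma \ref{small}(ii), we get
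$$\E_\theta[z\cdot Kz]=\tr E+\tO(N^{-1/2}),\qquad\tr E=\frac d{d\theta}\log\det(\Pi D+\theta K).$$
The first claim is the case $\theta=1$. The second follows by integration, as $\log Z_0=O(N^{-\infty})$.

(iii) Let $v\in Y$ be a unit vector and $b=\Sigma v$. Proposition \ref{reg}(iii) and the inequality $\|f\|_\infty\le CN^{-1/2}|\Gamma f|$ give $\|b\|_\infty\lesssim N^{-1/2}$. Moreover $b\cdot(\xi+Kz)=v\cdot z+b\cdot w$. For a test function $\phi=\phi(Pz)$, (\ref{ibp2}) with the field $(b-F_b)\phi$ gives
$$\E_\pi\big[\big(v\cdot Pz+\Phi_b-F_b\cdot Kz+(b-F_b)\cdot\nabla\Psi\big)\phi\big]=\E_\pi[(P\Sigma v-PF_b)\cdot\nabla\phi].$$
The covariance $P\Sigma P$ of $Py(t)$ lies between $c$ and $C$ on $Y$, and $\dim Y\lesssim1$. So $\mathsf y=(P\Sigma P)^{-1/2}Pz$ satisfies
$$\E[(\mathsf y+\mathsf e)\phi(\mathsf y)]=\E[(1+\mathsf E)\nabla\phi(\mathsf y)]$$
for a random vector $\mathsf e$ and a random matrix $\mathsf E$ with $\E|\mathsf e|^2+\E\|\mathsf E\|_{HS}^2\lesssim1/N$.

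We conclude as in [LNP]. Let $\mathsf g$ be an independent standard Gaussian in $Y$, and $\mathsf y_r=e^{-r}\mathsf y+\sqrt{1-e^{-2r}}\,\mathsf g$. By Gaussian integration by parts, the logarithmic gradient of the density of $\mathsf y_r$ relative to the law of $\mathsf g$ is
$$\E\big[-e^{-r}\mathsf e+e^{-2r}(1-e^{-2r})^{-1/2}\,\mathsf E\mathsf g\ \big|\ \mathsf y_r\big].$$
The integral over $r>0$ of its $L^2$ norm is $\tO(N^{-1/2})$, and it bounds $W_2(\mathsf y,\mathsf g)$ [OV].

(iv) We use a Gaussian decomposition, as in [BB]. Let $\varkappa=\|P^\perp KP^\perp\|\le CM^{-2}$ and $G=(\varkappa-P^\perp KP^\perp)^{1/2}$. Each conditional measure is the $x$-marginal of a measure with density proportional to
$$\exp\Big(b\cdot x-\sum\big(\psi(x_i)+\tfrac\varkappa2x_i^2\big)+s\cdot Gx-\tfrac12|s|^2\Big),\qquad s\in\R^N,$$
for some vector $b$. Given $s$, this is a product of canonical ensembles. It satisfies LSI($c$) by Theorem \ref{known}(i), after rescaling $x$ by $\sqrt{1+\varkappa}$. By the Poincar\'e inequality, the potential of the $s$-marginal has Hessian at least $1-C\varkappa\ge1/2$. Theorem \ref{known}(ii) applies, and the LSI passes to the $x$-marginal.
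\end{proof}

\subsection{The entropy estimate}

Write $\rho=\hat g\pi$, $\hat H=\Ent(\rho|\pi)$ and $\hat I=\E_\rho|\partial\nabla\log\hat g|^2$. We bound the production of $\hat H$, then bound $\hat H$ by $\hat I$, and combine the two.

\medskip\noindent\textbf{Step 1.}
If $\pi=e^S\mu$, formula (\ref{chain}) gives Yau's identity [Y]
$$\frac d{dt}\hat H=-\hat I+\E_\rho\mathcal R,\qquad\mathcal R=\mathsf LS+|\partial\nabla S|^2-\dot S,\qquad\E_\pi\mathcal R=0 .$$
Leave out $\Psi$ and the terms independent of $x$, so that $S=\lambda\cdot x-\frac12z\cdot Kz$. Using $\Pi Dz+Kz=\Sigma^{-1}z$, we find, up to such terms,
$$\mathsf LS+|\partial\nabla S|^2=-(\Sigma^{-1}z+w)\cdot(a-AKz),\qquad\dot S=-a\cdot\Sigma^{-1}z-\tfrac12z\cdot\dot Kz .$$
Equation (\ref{cov}) gives $\frac12z\cdot(\dot K+\dot D)z=-\Sigma^{-1}z\cdot AKz$. What remains of $\mathcal R$ is therefore $-a\cdot w+w\cdot AKz-\frac12z\cdot\dot Dz$. By Proposition \ref{reg}(iii) and $\dot D=-\varphi'''(u)a$, this equals, up to a constant,
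$$\mathcal R_0=-\sum_ia_i\Big(w_i-\frac{\varphi'''(u_i)}{2D_i}(z_i\xi_i-1)\Big)+w\cdot Ez .$$
By Lemma \ref{small}, $\mathcal R_0=\nabla^*F+\Phi$ is $N^{-1/2}$-small. Since $\E_\pi\mathcal R=0$, the constants cancel, and (\ref{ibp}) gives
$$\E_\rho\mathcal R=\E_\rho[F\cdot\nabla\log\hat g]+(\E_\rho-\E_\pi)[\Phi-F\cdot Kz]+O(N^{-\infty}).$$
The inequality $\int(\sqrt{\hat g}-1)^2d\pi\le\hat H$ implies
\begin{equation}\label{hell}
|(\E_\rho-\E_\pi)f|\le\hat H^{1/2}\big(\|f\|_{L^2(\rho)}+\|f\|_{L^2(\pi)}\big).
\end{equation}
With Proposition \ref{corr}(i), we conclude that
\begin{equation}\label{prod}
\frac d{dt}\hat H\le-\tfrac12\hat I+\hat H+\tO(1/N).
\end{equation}

\medskip\noindent\textbf{Step 2.}
The sum of $v=\partial^t\eta$ over a block is $N$ times a difference of two values of $\eta$. So the average of $|Pv|^2$ over the $N$ translates of the partition is at most $CM^2|v|_{-1}^2$. By Theorem \ref{first}(b), at each time some translate satisfies $\E|P(z(t)-y(t))|^2\lesssim1/N$. For this translate, Proposition \ref{corr}(iii) gives $W_2^2(\bar\rho,\bar\pi)\lesssim1/N$.

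By Proposition \ref{corr}(iv), Lemma \ref{two} applies to $\pi$. It gives $\E_\rho|\nabla\log\bar g|^2\le C\hat I$ for $\bar g=d\bar\rho/d\bar\pi$, and $\Hess(\bar U+\Psi)\ge-C$ since $\Psi$ is convex. The HWI inequality yields
\begin{equation}\label{defect}
\hat H\le CM^{-2}\hat I+CW_2(\bar\rho,\bar\pi)\hat I^{1/2}+CW_2^2(\bar\rho,\bar\pi)\le CM^{-2}\hat I+\tO(1/N).
\end{equation}
Translating the partition only changes $\Psi$, so it changes $\hat H$ and $\hat I^{1/2}$ by $O(N^{-\infty})$. Hence (\ref{defect}) holds at all times for one fixed partition.

\medskip\noindent\textbf{Step 3.}
By (\ref{prod}) and (\ref{defect}), $\frac d{dt}\hat H\le-cM^2\hat H+\tO(1/N)$ for $t\ge\epsilon/2$. Since $\hat H(\epsilon/2)\lesssim1$ and $M^2=\log^3N$, we get $\hat H(t)\lesssim1/N$ for $t\ge\epsilon$. This proves (a). Part (b) follows from (\ref{compare}), (\ref{hell}) and Proposition \ref{corr}(ii), because $\tr(\Sigma K)=\tr(1-\Pi D\Sigma)$.

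For (c), let $\mathcal F(u)=\varphi'(u)\cdot u-\log\int e^{\varphi'(u)\cdot x}d\mu-\sum\varphi(u_i)$. Then
$$\Ent(\rho|\mu)=\Ent(\rho|\nu)+\lambda\cdot\E_\rho z+\sum\varphi(u_i)+\mathcal F(u).$$
By Theorem \ref{first}, the first term is bounded and $|\lambda\cdot\E_\rho z|\le|\partial\lambda|\,\E|z(t)-y(t)|_{-1}\lesssim1$. The gradient of $\mathcal F$ is $-D\,\E_\nu z$, which has norm $O(N^{-1/2})$ everywhere on $X_N$ by Lemma \ref{mom}. Hence $\mathcal F(u)=\mathcal F(0)+O(1)=-N\varphi(0)+O(1)$.\qed

\section{Optimality, Continuum Limit and Regularity}

\subsection{Proof of Theorem \ref{sharp}}

Here $u=0$ and $D=\varphi''(0)$ is a scalar. The operators $\Sigma$ and $K$ are diagonal in the Fourier basis, with eigenvalues $\sigma_k=(1-e^{-2D\alpha_kt})/D$ and $K_k=1/\sigma_k-D>0$, and $\sum K_k\le C$ for $t\ge t_1$. The truncation is inactive, $d\hat\nu_t/d\mu\le C$, and (\ref{ibp2}) holds for $\hat\nu_t$ with $\theta=1$ and $\Psi=0$. We write $\hat\E=\E_{\hat\nu_t}$ and $\hat z_k=e_k\cdot z$.

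Take $e_1,e_2,e_3$ to be $\sqrt{2/N}$ times $\cos(2\pi i/N)$, $\sin(2\pi i/N)$ and $\sin(4\pi i/N)$, so that $e_1e_2\cdot e_3=(2N)^{-1/2}$. We claim that $\phi=\hat z_1\hat z_2\hat z_3$ satisfies
\begin{equation}\label{third}
\hat\E\phi=-\varphi'''(0)(2N)^{-1/2}\sigma_1\sigma_2\sigma_3+\tO(1/N).
\end{equation}
For a monomial $q$ of degree at most three in the $\hat z_j$, (\ref{ibp2}) gives
$$\hat\E[\hat z_kq]=\sigma_k\hat\E[e_k\cdot\nabla q]-\sigma_k\hat\E[(e_k\cdot w)q].$$
By Lemma \ref{small}(i), $\hat\E[(e_k\cdot w)q]=\tO(N^{-1/2})$, also for $k=0$. So the moments of degree at most four agree with those of $\mathcal N(0,\Sigma)$ up to $\tO(N^{-1/2})$. For $q=\hat z_1\hat z_2$, the same identity and Lemma \ref{small}(iii) give
$$\hat\E\phi=-\sigma_3\hat\E[(e_3\cdot w)q]=-\sigma_3\frac{\varphi'''(0)}{2D}\hat\E[q\nabla^*(e_3z)]+\tO(1/N).$$
On $X_N$ we have $\nabla^*(e_3z)=\nabla^*\Pi(e_3z)+N^{-1/2}\hat z_3(e_0\cdot w)$. The second term contributes $\tO(1/N)$. The first contributes $\hat\E[e_3z\cdot(\nabla q-qKz)]$, a combination of moments of degree at most four whose coefficients have absolute sum $O(N^{-1/2})$. Up to $\tO(1/N)$, we may evaluate it under $\mathcal N(0,\Sigma)$. Undoing the integration by parts there gives $D\,\E[q\,(e_3\cdot z^2)]=2D\sigma_1\sigma_2(2N)^{-1/2}$. This proves (\ref{third}).

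Let $\gamma=\sum_{j=1}^3\alpha_jK_j$. Then $\hat\E\,\mathsf L\phi=\hat\E[\nabla\phi\cdot AKz]=\gamma\,\hat\E\phi$, whereas $\frac d{dt}(\sigma_1\sigma_2\sigma_3)=2\gamma\sigma_1\sigma_2\sigma_3$. Since $\frac d{dt}\E_\rho\phi=\E_\rho\mathsf L\phi$, we obtain
$$\Big[(\E_\rho-\hat\E)\phi\Big]_{t_1}^{t_2}-\int_{t_1}^{t_2}(\E_\rho-\hat\E)\mathsf L\phi\,dt=\frac{\varphi'''(0)}{2\sqrt{2N}}\Big[\sigma_1\sigma_2\sigma_3\Big]_{t_1}^{t_2}+\tO(1/N).$$
The right side has exact order $N^{-1/2}$. The functions $\phi$ and $\mathsf L\phi=-\sum_{j=1}^3\alpha_j(e_j\cdot\xi)(e_j\cdot\nabla\phi)$ are bounded in each $L^m(\mu)$, uniformly in $N$. They are therefore bounded in $L^2(\hat\nu_t)$ and, by Theorem \ref{first}(b), in $L^2(\rho_t)$. By (\ref{hell}) for $\hat\nu_t$, the left side is $O(\sup_{[t_1,t_2]}\Ent(\rho_t|\hat\nu_t)^{1/2})$.\qed

\subsection{Proof of Corollary \ref{limit}}

If $\dot J=DAJ$ and $J(t)=v$, equation (\ref{cov}) gives
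\begin{equation}\label{dual}
v\cdot\Sigma(t)v=2\int_0^t|\partial J(s)|^2ds .
\end{equation}
By Proposition \ref{reg}(ii), subsequences of $u$ converge with all discrete derivatives, locally uniformly on $t>0$, to smooth solutions of the hydrodynamic equation. The energy estimate gives $N^{-1/2}|u(s)-u(0)|_{-1}\le\int_0^s\|\partial\lambda\|_2\le C\sqrt s$, so these solutions attain $\zeta_0$ in $H^{-1}$. The $H^{-1}$ distance between solutions is nonincreasing, so the only limit is $\zeta$.

For a trigonometric polynomial $v$, the solution $J$ then converges smoothly on each interval $[s_0,t]$ with $s_0>0$. By Proposition \ref{lin}(i), the interval $[0,s_0]$ contributes $O(s_0|\partial v|^2)$ to (\ref{dual}). Hence the Fourier matrix elements of $\mathcal Q_N=\Pi D(\Sigma-D^{-1})\Pi$ converge to those of $\mathcal Q$. Since $\|A\mathcal Q_N\|+\|\mathcal Q_NA\|\le C$ and $\alpha_k\ge ck^2$, the convergence holds in trace norm. The eigenvalues of $1+\mathcal Q_N$ are at least $c$, so we can pass to the limit in Theorem \ref{main}(b).\qed

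\subsection{Proof of Propositions \ref{lin} and \ref{reg}}

\begin{proof}[Proof of Proposition \ref{lin}]
The mean-zero vector $j=\partial J$ solves $\frac d{dt}j=-\partial D\partial^tj$. The operator on the right is a symmetric Markov generator, with conductances comparable to $N^2$. So $\|j\|_\infty$ is nonincreasing, and $\|j\|_2$ decays exponentially. Nash's inequality $\|j\|_2^3\le C\|j\|_1^2\|\partial j\|_2$, where $\|j\|_1=N^{-1}\sum|j_i|$, bounds the evolution from $L^1$ to $L^2$ by $Ct^{-1/4}$. The adjoint evolution has the same form, so the same bound holds from $L^2$ to $L^\infty$. This gives (i).

For (ii), $v=AJ$ solves $\dot v=-A(Dv)$. Fix a site $i$, and let $\sigma(s)=\int_s^tD_i\ge c(t-s)$. Freezing the coefficient at $i$ gives
$$v_i(t)=(e^{-\sigma(0)A}v(0))_i-\int_0^t\big(Ae^{-\sigma(s)A}(D-D_i)v(s)\big)_i\,ds .$$
The discrete heat kernel satisfies the standard bounds
$$\sum_k|(\partial^te^{-\sigma A})_{ik}|+\sum_k|(Ae^{-\sigma A})_{ik}|\frac{\operatorname{dist}(i,k)}N\le C\sigma^{-1/2}.$$
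Therefore $\|v(t)\|_\infty\le\mathsf b(t)+CM\int_0^t(t-s)^{-1/2}\|v(s)\|_\infty ds$ and $\mathsf b(t)\le Ct^{-1/2}\|\partial J(0)\|_\infty$. Iterating the first inequality gives (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{reg}]
(i) The vector $\lambda=\varphi'(u)$ solves $\dot\lambda=-DA\lambda$, and $\frac d{dt}\|u\|_2^2\le-c\|\partial\lambda\|_2^2$. Since $\|\partial\lambda\|_2$ is nonincreasing, it is at most $C\|u(0)\|_2t^{-1/2}$. Proposition \ref{lin}(i) gives $\|\partial\lambda\|_\infty\le C\|u(0)\|_2t^{-3/4}$, and the same bound follows for $\partial u$ and $\partial D$. To bound $\dot u=-A\lambda$, apply Proposition \ref{lin}(ii) on $[t-M^{-2},t]$, with $M=C(\|u(0)\|_2t^{-3/4}+t^{-1/2})$.

(ii) By (i), $\partial u$ and $\partial^2u$ are bounded at positive times. Let $m\ge3$, and assume that $\|\partial^{m-1}u\|_2$ is bounded. By the discrete chain rule, $\partial^{m+1}\lambda=\tilde D\partial^{m+1}u+f$ with $\tilde D\ge c$. Each term of $f$ is a bounded factor times at least two shifted differences of $u$, whose orders add up to $m+1$. At most one of these orders exceeds $\max(2,m-2)$, so $\|f\|_2\le C(1+\|\partial^mu\|_2)$. For $\mathsf q=\|\partial^mu\|_2^2\le\|\partial^{m-1}u\|_2\|\partial^{m+1}u\|_2$, we get
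$$\dot{\mathsf q}\le-c\|\partial^{m+1}u\|_2^2+C(1+\mathsf q)\le-c\,\mathsf q^2+C(1+\mathsf q).$$
This bounds $\mathsf q$ after any positive delay, and the induction continues.

(iii) By (ii), $D$, $D^{-1}$ and their time derivatives have bounded discrete derivatives of every order. If $f$ is such a vector, then $\Gamma^mf\Gamma^{-m}$ and $\Gamma^m[A,f]\Gamma^{-m-1}$ are bounded for each integer $m$, by the Leibniz rule and duality. Solutions of $\dot v=-ADv$ satisfy
$$\frac d{dt}|\Gamma^mv|^2\le-c|\Gamma^{m+1}v|^2+C|\Gamma^mv|^2$$
for integers $m\ge-1$. Since $\|\Gamma\|\le CN$, their propagator satisfies
\begin{equation}\label{smooth}
\|\Gamma^{m'}\mathcal P(s,t)\Gamma^{-m}\|\le C(t-s+N^{-2})^{-(m'-m)/2},\qquad-1\le m\le m'\le3,
\end{equation}
for $t_0:=t-\epsilon/2\le s\le t$.

Let $\chi=D^{-1}$ and $f=-\chi\dot\chi/2$, and write $\Sigma=\chi+f\Gamma^{-2}+\Sigma_1$ on $\R^N$. By the commutator bounds, $ADf\Gamma^{-2}$ and $f\Gamma^{-2}DA$ both equal $-\dot\chi/2$, up to a matrix $S$ with $\|\Gamma S\|\le C$. So (\ref{cov}) gives $\dot\Sigma_1=-AD\Sigma_1-\Sigma_1DA+S$ for another such $S$, and
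$$\Sigma_1(t)=\mathcal P(t_0,t)\Sigma_1(t_0)\mathcal P(t_0,t)^t+\int_{t_0}^t\mathcal P(s,t)S(s)\mathcal P(s,t)^t\,ds .$$
By (\ref{dual}) and Proposition \ref{lin}(i), $0\le\Sigma\le CA$. Hence $\|\Gamma^{-1}\Sigma_1(t_0)\Gamma^{-1}\|\le C$, and (\ref{smooth}) yields
$$\|\Gamma^2\Sigma_1(t)\|\le C,\qquad\|\Gamma^3\Sigma_1(t)\|\le C\log N .$$
In particular, $\|\Gamma^2(\Sigma-\chi)\|\le C$ and $\Sigma\le C$.

For the lower bound, take $v\in X_N$ and $J$ as in (\ref{dual}). On $[t_0,t]$, both $|\Pi J|^2$ and its derivative $2\,\partial(D\Pi J)\cdot\partial J$ are at most $C|\partial J|^2$. Therefore $|v|^2\le C\int_{t_0}^t|\partial J|^2\le Cv\cdot\Sigma v$.

Finally, for $z\in X_N$ let $v=\Sigma^{-1}z$. Then $v=Dz-D(\Sigma-\chi)v$ and
$$AKz=-AD(f\Gamma^{-2}+\Sigma_1)v .$$
So $\|AK\|\le C$, and $AKz=\frac12\dot\chi Dz+Ez$ with $\|\Gamma E\|\le C\log N$. Since $\dot\chi D=-D^{-1}\dot D$, the proof is complete.
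\end{proof}

\section*{Bibliography}
{\small
\begin{itemize}
\item{[AGS]} Ambrosio, L., Gigli, N. and Savar\'e, G., \textit{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.
\item{[AS]} Aida, S. and Stroock, D., Moment estimates derived from Poincar\'e and logarithmic Sobolev inequalities, \textit{Math. Res. Lett.} 1 (1994), 75--86.
\item{[BB]} Bauerschmidt, R. and Bodineau, T., A very simple proof of the LSI for high temperature spin systems, \textit{J. Funct. Anal.} 276 (2019), 2582--2588.
\item{[BD]} Bodineau, T. and Dagallier, B., Large deviations for out of equilibrium correlations in the symmetric simple exclusion process, arXiv:2212.11561.
\item{[CY]} Chang, C.-C. and Yau, H.-T., Fluctuations of one dimensional Ginzburg--Landau models in nonequilibrium, \textit{Comm. Math. Phys.} 145 (1992), 209--234.
\item{[D]} Dagallier, B., Fluctuations and correlations in weakly asymmetric simple exclusion on a ring subject to an atypical current, arXiv:2310.16793.
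\item{[DMOW]} Dizdar, D., Menz, G., Otto, F. and Wu, T., The quantitative hydrodynamic limit of the Kawasaki dynamics, arXiv:1807.09850.
\item{[F]} Fathi, M., A two-scale approach to the hydrodynamic limit, Part II: local Gibbs behavior, \textit{ALEA} 10 (2013), 625--651.
\item{[FM]} Fathi, M. and Menz, G., Hydrodynamic limit for conservative spin systems with super-quadratic, partially inhomogeneous single-site potential, arXiv:1405.3327.
\item{[Fo]} F\"ollmer, H., Time reversal on Wiener space, \textit{Lecture Notes in Math.} 1158 (1986), 119--129.
\item{[Fr]} Fritz, J., On the diffusive nature of entropy flow in infinite systems: remarks to a paper by Guo--Papanicolaou--Varadhan, \textit{Comm. Math. Phys.} 133 (1990), 331--352.
\item{[GOVW]} Grunewald, N., Otto, F., Villani, C. and Westdickenberg, M. G., A two-scale approach to logarithmic Sobolev inequalities and the hydrodynamic limit, \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} 45 (2009), 302--351.
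\item{[GPV]} Guo, M. Z., Papanicolaou, G. C. and Varadhan, S. R. S., Nonlinear diffusion limit for a system with nearest neighbor interactions, \textit{Comm. Math. Phys.} 118 (1988), 31--59.
\item{[JM]} Jara, M. and Menezes, O., Non-equilibrium fluctuations of interacting particle systems, arXiv:1810.09526.
\item{[K]} Kosygina, E., The behavior of the specific entropy in the hydrodynamic scaling limit for the Ginzburg--Landau model, \textit{Markov Process. Related Fields} 7 (2001), 383--417.
\item{[LNP]} Ledoux, M., Nourdin, I. and Peccati, G., Stein's method, logarithmic Sobolev and transport inequalities, \textit{Geom. Funct. Anal.} 25 (2015), 256--306.
\item{[M]} Menz, G., LSI for Kawasaki dynamics with weak interaction, \textit{Comm. Math. Phys.} 307 (2011), 817--860.
\item{[MMM]} Marahrens, D., Menegaki, A. and Mouhot, C., A consistency-stability approach to scaling limits of zero-range processes, arXiv:2412.16714.
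\item{[OV]} Otto, F. and Villani, C., Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality, \textit{J. Funct. Anal.} 173 (2000), 361--400.
\item{[Y]} Yau, H.-T., Relative entropy and hydrodynamics of Ginzburg--Landau models, \textit{Lett. Math. Phys.} 22 (1991), 63--80.
\end{itemize}
}
\end{document}
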